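\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\mand{\qquad\mbox{and}\qquad}

\title[A short proof of the refined Burgess bound]{A short proof of the refined Burgess bound for character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the refinement of the Burgess bound due to B.~Kerr, I.~E.~Shparlinski and K.~H.~Yau, in a stronger form with no logarithmic factor. Namely, if $\chi$ is a nontrivial multiplicative character modulo a prime $q$, $r\ge 2$ is an integer and $1\le N\le q^{1/2+1/4r}$, then
$$
\left|\sum_{M<n\le M+N}\chi(n)\right|\le 120\,N^{1-1/r}q^{(r+1)/4r^2}
$$
for every $M$. For $M=0$, a bound of this shape appears in recent work of B.~Kerr, J.~Punch and T.~S.~Trudgian. Apart from the Weil bound, our only arithmetic input is that distinct fractions with small numerators and denominators remain distinct modulo $q$.
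\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a nontrivial multiplicative character modulo a prime $q$. This note is about the size of
$$
S(M,N)=\sum_{M<n\le M+N}\chi(n).
$$
The classical estimate $S(M,N)=O(q^{1/2}\log q)$ of P\'olya and Vinogradov says nothing when $N\le q^{1/2}$. Burgess~\cite{Bur1,Bur2} reached the range $N\ge q^{1/4+\varepsilon}$ by proving that, for each fixed integer $r\ge 2$,
\begin{equation}
\label{eq:Burg}
S(M,N)=O\left(N^{1-1/r}q^{(r+1)/4r^2}(\log q)^{\kappa}\right)
\end{equation}
with $\kappa=1$.

Later work has lowered $\kappa$. Following Friedlander and Iwaniec~\cite{FrIw}, the values $\kappa=1/r$ and $\kappa=1/2r$ are obtained in~\cite[Theorem~12.6]{IwKo} and~\cite[Theorem~9.27]{MV}, respectively. Kerr, Shparlinski and Yau~\cite[Theorem~2.1]{KSY} proved~\eqref{eq:Burg} for $N\le q^{1/2+1/4r}$ with $\kappa=1/4r$ and an absolute implied constant. For fixed $r$, de la Bret\`eche, Munsch and Tenenbaum~\cite{BMT} then allowed any $\kappa>\eta/2r$, where $\eta\approx 0.16656$.

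These refinements all rest on the second moment of the number $I(\lambda)$ of solutions to
$$
n\equiv\lambda u\pmod q,\qquad M<n\le M+N,\quad 1\le u\le U.
$$
This moment is the source of the logarithm. Most of the work in~\cite{KSY} and~\cite{BMT} goes into reducing it by a careful restriction of $u$, which requires sieve bounds in the first paper and results on the distribution of prime factors in the second.

Recently Kerr, Punch and Trudgian~\cite{KPT} observed that the moment of order $2r/(2r-1)$ is enough, and that for $M=0$ it carries no logarithm. They split the values of $I(\lambda)$ into dyadic ranges and bound each level set by a lemma from~\cite{BBKMST} on congruences with many solutions. Their theorem is~\eqref{eq:Burg} with $\kappa=0$ and $M=0$, under explicit conditions on $q$ and $r$. Their counting lemma is also confined to $M=0$. We note that the shift in their induction leaves a sum over $N<n\le N+h$, so general intervals appear to be needed even for that case.

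Here we prove~\eqref{eq:Burg} with $\kappa=0$ for every $M$, uniformly in $r$. The idea that the logarithm disappears once the second moment is avoided belongs to~\cite{KPT}. Our simplification is that no moment or level set of $I(\lambda)$ has to be estimated. One subtraction moves the pairs $(n,u)$ with repeated ratios $n/u$ to a box at the origin, where we sort them by their greatest common divisor. Within each class no ratio is repeated, so H\"older's inequality applies directly. This is done in Section~\ref{sec:frac}. It takes the place of the sieve and the sums of greatest common divisors in~\cite{KSY,BMT}, and of the congruence lemma and the dyadic decomposition in~\cite{KPT}.

The rest of the proof is the method of Burgess, with shifts by products $uv$ as in~\cite{FrIw,IwKo}, a device which goes back to Vinogradov and Karatsuba. We apply it to a single extremal interval, which is a compact form of the induction in~\cite{IwKo} and of the recursion in~\cite{MV}. The Weil bound is the only result that we quote.

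\section{Main result}

We identify the residues modulo $q$ with the field $\F_q$ and put $\chi(0)=0$. We write $|\cP|$ for the cardinality of a finite set $\cP$. Throughout, $r\ge 2$ is an integer, and for a function $f\colon\F_q\to[0,\infty)$ we set
$$
\|f\|=\left(\sum_{\lambda\in\F_q}f(\lambda)^{2r}\right)^{1/2r}.
$$

\begin{theorem}
\label{thm:main}
Suppose that $\chi$ is a nontrivial multiplicative character modulo a prime $q$. Then for all integers $r\ge 2$, $M$ and $N$ with $1\le N\le q^{1/2+1/4r}$,
$$
|S(M,N)|\le 120\,N^{1-1/r}q^{(r+1)/4r^2}.
$$
\end{theorem}

A nontrivial character exists only if $q\ge 3$, and then $\log q>1$. Hence Theorem~\ref{thm:main} contains~\cite[Theorem~2.1]{KSY}, including its uniformity in $r$. We have not tried to optimise the constant.

\section{Preliminary results}

We use the Weil bound in the form given in~\cite[Theorem~5.41]{LN}.

\begin{lemma}
\label{lem:weil}
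Let $\chi$ have order $m>1$. Suppose that $F\in\F_q[X]$ is monic, is not an $m$-th power, and has $k$ distinct roots in its splitting field. Then
$$
\left|\sum_{\lambda\in\F_q}\chi(F(\lambda))\right|\le (k-1)q^{1/2}.
$$
\end{lemma}

The next estimate is a standard consequence, going back to Davenport and Erd\H{o}s~\cite{DE} and Burgess~\cite{Bur1}. A crude version suffices, and we include its proof.

\begin{lemma}
\label{lem:moment}
Let $V$ be an integer with $r^2q^{1/2r}\le V\le q$, and let
\begin{equation}
\label{eq:T}
T(\lambda)=\left|\sum_{v=1}^{V}\chi(\lambda+v)\right|.
\end{equation}
Then $\|T\|\le (2r)^{1/2r}Vq^{1/4r}$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $\chi$. Since $\overline{\chi}(x)=\chi(x^{m-1})$, we have
$$
\|T\|^{2r}=\sum_{v_1,\ldots,v_{2r}=1}^{V}\ \sum_{\lambda\in\F_q}
\chi\left(\prod_{j=1}^{r}(\lambda+v_j)(\lambda+v_{r+j})^{m-1}\right).
$$
If some value occurs exactly once among $v_1,\ldots,v_{2r}$, then the polynomial in $\lambda$ has a root of multiplicity $1$ or $m-1$. It is therefore not an $m$-th power, and Lemma~\ref{lem:weil} bounds the inner sum by $(2r-1)q^{1/2}$. Every other tuple takes at most $r$ distinct values, so there are at most $r^{2r}V^r\le V^{2r}q^{-1/2}$ of them, and each contributes at most $q$. Altogether $\|T\|^{2r}\le 2rV^{2r}q^{1/2}$.
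\end{proof}

\section{Sums over fractions modulo a prime}
\label{sec:frac}

For integers $n$ and $u$ with $q\nmid u$, we call $n/u\in\F_q$ the \emph{ratio} of the pair $(n,u)$. If the pairs in a set $\cP$ have distinct ratios, then for any $f\colon\F_q\to[0,\infty)$ H\"older's inequality gives
\begin{equation}
\label{eq:holder}
\sum_{(n,u)\in\cP}f(n/u)\le|\cP|^{1-1/2r}\|f\|.
\end{equation}
The key point is that, up to a constant, this remains true when $\cP$ is a box, although ratios may then repeat.

\begin{lemma}
\label{lem:box}
Let $M$, $N$ and $U$ be integers with $1\le U\le N$ and $2NU\le q$. Then for any $f\colon\F_q\to[0,\infty)$,
$$
\sum_{M<n\le M+N}\ \sum_{u=1}^{U}f(n/u)\le 10\,(NU)^{1-1/2r}\|f\|.
$$
\end{lemma}

\begin{proof}
Since $N<q$, different pairs in the sum with the same ratio have different values of $u$. For each ratio $\lambda$ that occurs, let $(n_\lambda,u_\lambda)$ be the pair with this ratio and the least $u$. These pairs form a set $\cP_0$ with distinct ratios, and $|\cP_0|\le NU$.

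Replace every other pair $(n,u)$ of ratio $\lambda$ by
$$
(a,b)=(n-n_\lambda,\,u-u_\lambda).
$$
Then $|a|<N$ and $1\le b<U$, and the ratio of $(a,b)$ is still $\lambda$. The replacement is injective, because $(a,b)$ determines $\lambda$ and hence $(n,u)$. Each new pair lies in one of the sets
$$
\cP_d=\{(a,b)\in\Z^2:\ |a|<N,\ 1\le b<U,\ \gcd(a,b)=d\}
$$
with $1\le d<U$. As $d\le N$, we have
$$
|\cP_d|\le\left(\frac{2N}{d}+1\right)\frac{U}{d}\le\frac{3NU}{d^2}.
$$

The pairs in $\cP_d$ have distinct ratios. Indeed, if two of them satisfy $ab'\equiv a'b\pmod q$, then $ab'=a'b$, since $|ab'-a'b|<2NU\le q$. Thus $a/b$ and $a'/b'$ are the same rational number. Both are brought to lowest terms by cancelling $d$, so $(a,b)=(a',b')$.

We may now apply~\eqref{eq:holder} to each of $\cP_0,\ldots,\cP_{U-1}$. Since $2-1/r\ge 3/2$, the sum in the lemma is at most
$$
\sum_{d=0}^{U-1}|\cP_d|^{1-1/2r}\|f\|
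\le\left(1+3\sum_{d=1}^{\infty}d^{-3/2}\right)(NU)^{1-1/2r}\|f\|,
$$
and the series on the right is less than $3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix $q$, $\chi$ and $r$, and let
$$
\Delta=\max\left\{\frac{|S(M,N)|}{N^{1-1/r}}:\ M,N\in\Z,\ 1\le N\le q^{1/2+1/4r}\right\}.
$$
The maximum exists because $S(M,N)$ is periodic in $M$. From now on, $M$ and $N$ are values at which it is attained. We must show that $\Delta\le 120\,q^{(r+1)/4r^2}$. Put
$$
V=\left\lceil r^2q^{1/2r}\right\rceil\mand U=\left\lfloor\frac{N}{16V}\right\rfloor.
$$
Since $128r^3\le 32^r$ for $r\ge 2$, we have
\begin{equation}
\label{eq:V}
64rV\le 128r^3q^{1/2r}\le 32^rq^{1/2r}.
\end{equation}

If $U=0$, then the trivial bound $|S(M,N)|\le N$ and~\eqref{eq:V} give
$$
\Delta\le N^{1/r}\le(16V)^{1/r}\le 32\,q^{1/2r^2},
$$
which is enough. So we assume that $U\ge 1$. Using also $N^2\le q^{1+1/2r}\le qV$, we get
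\begin{equation}
\label{eq:cond}
UV\le\frac{N}{16}<q,\qquad \frac{N}{U}\le 32V,\qquad 2NU\le\frac{N^2}{8V}\le q.
\end{equation}

For any integer $h$ with $1\le h\le N/16$, the definition of $\Delta$ yields
\begin{align*}
|S(M+h,N)-S(M,N)|&=|S(M+N,h)-S(M,h)|\\
&\le 2\Delta(N/16)^{1-1/r}\le\tfrac12\Delta N^{1-1/r}.
\end{align*}
We take $h=uv$ and sum over $1\le u\le U$ and $1\le v\le V$. Recalling that $|S(M,N)|=\Delta N^{1-1/r}$ and writing $\chi(n+uv)=\chi(u)\chi(n/u+v)$, we obtain
$$
\tfrac12UV\Delta N^{1-1/r}
\le\left|\sum_{u=1}^{U}\sum_{v=1}^{V}S(M+uv,N)\right|
\le\sum_{M<n\le M+N}\ \sum_{u=1}^{U}T(n/u),
$$
where $T$ is given by~\eqref{eq:T}. By~\eqref{eq:cond}, Lemmas~\ref{lem:box} and~\ref{lem:moment} both apply, and so
$$
\tfrac12UV\Delta N^{1-1/r}\le 10\,(NU)^{1-1/2r}(2r)^{1/2r}Vq^{1/4r}.
$$
Solving for $\Delta$ and using~\eqref{eq:cond} and~\eqref{eq:V}, we conclude that
$$
\Delta\le 20\left(\frac{2rN}{U}\right)^{1/2r}q^{1/4r}
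\le 20\,(64rV)^{1/2r}q^{1/4r}
\le 20\sqrt{32}\;q^{(r+1)/4r^2}.
$$
As $20\sqrt{32}<120$, the theorem follows. \qed

\end{document}
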